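\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Instability of stationary Yang-Mills fields]{An elementary proof of the instability of the stationary $SU(2)$ Yang-Mills fields outside a Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of H\"afner and Huneau that the stationary, purely magnetic $SU(2)$ Yang-Mills fields $W_n$, $n\ge1$, on the Schwarzschild exterior are nonlinearly unstable in the energy space. The proof uses one test function and one differential inequality. It applies to every finite energy stationary solution of the reduced equation except the two vacua.
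\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction}
This paper concerns spherically symmetric, purely magnetic $SU(2)$ Yang-Mills fields outside a Schwarzschild black hole. Such a field is described by one real function $W(t,x)$, which solves
\begin{equation}\label{YM}
\ddot W-W''+PW(W^2-1)=0,\qquad P=\frac1{r^2}\Big(1-\frac{2m}r\Big).
\end{equation}
Besides the vacua $W=\pm1$, there is for each $n\ge1$ a stationary solution $W_n$ with $n$ zeros. Bizo\'n, Rostworowski and Zengino\u glu \cite{BRZ} computed unstable modes of the first few $W_n$ numerically. Ghanem and H\"afner \cite{GH} proved that solutions of small energy decay. H\"afner and Huneau \cite{HH} proved that every $W_n$ is nonlinearly unstable.

The proof in \cite{HH}, the only one we know of, has three stages. First, barriers and a numerical bound on the horizon value of $W_n$ show that the linearized potential has negative integral. Next, escaping solutions are built in $H^1\times L^2$ from a spectral decomposition, semigroup estimates and a fixed point argument. Finally, the instability is transferred to the weaker energy norm and to the curvature.

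We argue as follows. Differentiating the equation of a stationary solution $U$ shows that a cutoff of $U'/\sqrt P$ lowers the energy, because $1/\sqrt P$ is convex. For a small perturbation which lowers the energy, the virial identity says that $y=\|W-U\|_{L^2}$ satisfies
\[
\frac{d^2}{dt^2}\log y\ge -y\qquad(\text{in units where } 2m=1).
\]
An initial exponential growth of $y$ therefore persists until $y$ and $\dot y$ reach a fixed size. Since $\dot y\le\|\dot W\|_{L^2}$, this is already instability in the energy norm. No spectral theory is needed, and the only bound assumed on $U$ is $|U|\le1$.

Both ideas have precedents. The test function is the one used by Bizo\'n and Kahl \cite[Section 2]{BK} for linear instability on the extremal Reissner-Nordstr\"om black hole. For reaction-diffusion equations, a convexity criterion of this type is due to Yanagida \cite{Y}. For linear equations, deducing exponential growth from a virial identity goes back to Laval, Mercier and Pellat \cite{LMP} and to the logarithmic convexity method of Knops and Payne \cite{KP}. Levine \cite{L} treated nonlinearities of a favorable sign in a related way. Our nonlinearity has no sign, and the point is that its total effect on the growth rate is small. Two other direct criteria for instability do not cover \eqref{YM}. That of Karageorgis and Strauss \cite{KS} needs a convex nonlinearity. The lower-energy escape criterion of Lin and Wu \cite[Section 3]{LW} assumes that $0$ is not in the spectrum of the linearized operator. No result from the papers cited in this paragraph is used below.

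Section \ref{Sec2} contains the nonlinear argument and Section \ref{Sec3} the test function. The appendix gives a construction of the $W_n$ for completeness. The instability proof does not depend on it.

\subsection{The Schwarzschild exterior and the magnetic Ansatz}
The exterior of a black hole of mass $m>0$ is $\R_t\times\{r>2m\}\times S^2$ with the metric
\[
N(-dt^2+dx^2)+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad N=1-\frac{2m}r,\qquad \frac{dr}{dx}=N.
\]
The coordinate $x$ runs over $\R$, and $P=N/r^2$. Let $\tau_1,\tau_2,\tau_3$ be a basis of $su(2)$ with $[\tau_1,\tau_2]=\tau_3$ and cyclically. For the connection
\[
A=-W\tau_1\,d\theta+(\cos\theta\,\tau_3-W\sin\theta\,\tau_2)\,d\varphi
\]
the Yang-Mills equations become \eqref{YM}, see \cite{GH}.

Dots and primes stand for $\partial_t$ and $\partial_x$. All functions are real, integrals without limits are taken over $(\R,dx)$, and $\|\cdot\|$ is the norm of $L^2(\R,dx)$.

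\subsection{Energies and the initial value problem}
For $k=1,2$, let $\cH^k$ be the completion of $C_0^\infty(\R)$ for the norm given by
\[
\|u\|_{\cH^k}^2=\|\partial_x^ku\|^2+\Big(\int Pu^4\Big)^{1/2}.
\]
The energy space is $\cE=\cH^1\times L^2$. As in \cite{HH}, solutions are those of \cite[Theorem 1]{GH}: data in $\cH^2\times H^1$ give a unique strong solution of \eqref{YM}, with $W\in C^1([0,\infty);\cH^1)\cap C([0,\infty);\cH^2)$ and
\begin{equation}\label{reg}
\dot W\in C^1([0,\infty);L^2)\cap C([0,\infty);H^1).
\end{equation}

The Yang-Mills energy $E^{(\partial_t)}$ is a quadratic form in the curvature $F_W$ of $A$, whose nonzero components are multiples of $\dot W$, $W'$ and $W^2-1$. With the normalization of \cite{HH}, and for stationary $U$, we have
\begin{equation}\label{EF}
E^{(\partial_t)}(F_W-F_U)=\int \dot W^2+(W'-U')^2+\frac P2(W^2-U^2)^2 .
\end{equation}

\subsection{Main result}
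The solutions $W_n$ are described by the following known theorem, see \cite{BRZ} and \cite[Theorem 2]{HH}.

\begin{theorem}\label{thstat}
For each $n\ge1$, equation \eqref{YM} has a smooth stationary solution $W_n$ with exactly $n$ zeros, such that $|W_n|\le1$, $W_n(-\infty)=a_n$ and $W_n(+\infty)=(-1)^n$. Here $\frac{1+\sqrt3}{5+3\sqrt3}=a_1>a_2>\dots>0$.
\end{theorem}

The main theorem of \cite{HH} follows from the next statement by taking $U=W_n$ and any sequence $\delta\to0$.

\begin{theorem}[Main Theorem]\label{main}
Let $U$ be a stationary solution of \eqref{YM} with $|U|\le1$, other than the constants $\pm1$. There are $\phi\in C_0^\infty(\R)$ and $\lambda,\epsilon_0>0$ such that, for all small $\delta>0$, the solution $W^\delta$ with data $(U+\delta\phi,\delta\lambda\phi)$ satisfies
\[
\|\dot W^\delta(T_\delta)\|\ge\epsilon_0\quad\text{at some positive time } T_\delta=O(|\log\delta|).
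\]
In particular $U$ is unstable: the data tend to $(U,0)$ in $\cE$ as $\delta\to0$, whereas
\[
\sup_{t\ge0}\|(W^\delta(t),\dot W^\delta(t))-(U,0)\|_{\cE}\ge\epsilon_0 .
\]
\end{theorem}

\begin{remark}
Every stationary solution of finite energy satisfies $|U|\le1$. Indeed, $|U|$ is strictly convex wherever $|U|>1$. So if $|U(x_0)|>1$, then $|U'|$ increases strictly along one of the two half-lines leaving $x_0$, and $U'\notin L^2$. Theorem \ref{main} thus covers all finite energy stationary solutions other than $\pm1$. These include any with horizon value above $a_1$ or with infinitely many zeros, two cases left aside in \cite{HH}.
\end{remark}

\begin{corollary}\label{cor}
The curvature $F_U$ is unstable as well. As $\delta\to0$,
\[
E^{(\partial_t)}(F_{W^\delta}(0)-F_U)\to0,\qquad\text{while}\qquad
\sup_{t\ge0}E^{(\partial_t)}(F_{W^\delta}(t)-F_U)\ge\epsilon_0^2 .
\]
\end{corollary}

\section{Abstract setting}\label{Sec2}

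\subsection{An instability criterion}
Let $V,b,c$ be bounded functions on $\R$, and consider
\begin{equation}\label{AWE}
\ddot v-v''+g(x,v)=0,\qquad g(x,s)=V(x)s+b(x)s^2+c(x)s^3 .
\end{equation}
Put $G(x,s)=\int_0^sg(x,\sigma)\,d\sigma$ and $Q(\phi)=\int(\phi')^2+V\phi^2$. We assume that
\begin{align}
2G(x,s)&\ge-s^2&&\text{for all } s,\tag{H1}\label{H1}\\
s\,g(x,s)-2G(x,s)&\le|s|^3&&\text{for } |s|\le1.\tag{H2}\label{H2}
\end{align}

\begin{theorem}\label{abs}
Let $\phi\in C_0^\infty(\R)$ and $0<\lambda\le1$ satisfy $\|\phi\|=1$ and $Q(\phi)<-\lambda^2$. Let $v\in C^2([0,\infty);L^2)\cap C^1([0,\infty);H^1)$ solve \eqref{AWE} with data $(\delta\phi,\delta\lambda\phi)$. If $\delta>0$ is small enough, then
\[
\|\dot v(T)\|\ge\frac{\lambda^3}8\qquad\text{for some}\quad 0<T\le\frac2\lambda\log\frac{\lambda^2}{4\delta}.
\]
\end{theorem}

\subsection{Proof of the criterion}
Multiplying \eqref{AWE} by $\dot v$ shows that
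\[
H=\|\dot v\|^2+\|v'\|^2+2\int G(x,v)
\]
is constant. At $t=0$ it equals $\delta^2(\lambda^2+Q(\phi))+O(\delta^3)$. Take $\delta<\lambda^2/4$ so small that $H<0$, and put $y(t)=\|v(t)\|$. By \eqref{H1} we have $\|v'\|^2\le H+y^2<y^2$. Hence $y$ is positive, and thus $C^2$, and
\begin{equation}\label{sup}
\|v\|_{L^\infty}^2\le\|v\|\,\|v'\|\le y^2,\qquad |\dot y|\le\|\dot v\| .
\end{equation}
Differentiate $y^2/2$ twice, and use the equation and the definition of $H$:
\[
y\ddot y+\dot y^2=\|\dot v\|^2-\|v'\|^2-\int v\,g(x,v)
=2\|\dot v\|^2-H-\int\big(v\,g(x,v)-2G(x,v)\big).
\]
If $y\le1$, the right-hand side is at least $2\dot y^2-y^3$, by \eqref{H2} and \eqref{sup}. For the growth rate $\kappa=\dot y/y$ this means
\begin{equation}\label{key}
\dot\kappa\ge-y\qquad\text{whenever } y\le1 .
\end{equation}

We have $y(0)=\delta$ and $\kappa(0)=\lambda$. Let $[0,T)$ be the largest interval on which $\kappa>0$ and $y<\lambda^2/4$. On this interval \eqref{key} gives
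\[
\frac d{dt}(\kappa^2+2y)=2\kappa(\dot\kappa+y)\ge0 .
\]
So $\kappa^2\ge\lambda^2-2y\ge\lambda^2/2$ there, and in particular $\kappa\ge\lambda/2$. It follows that $y\ge\delta e^{\lambda t/2}$ on $[0,T)$, which gives the stated bound on $T$. As $\kappa(T)\ge\lambda/2>0$, maximality forces $y(T)=\lambda^2/4$. Therefore $\|\dot v(T)\|\ge\dot y(T)=\kappa(T)y(T)\ge\lambda^3/8$. \qed

\section{Application to the Yang-Mills equation}\label{Sec3}
Dividing $t$, $x$ and $r$ by $2m$ replaces all norms by equivalent ones, so from now on $2m=1$. Then
\[
N=1-\frac1r,\qquad r'=N,\qquad N'=P,\qquad 0<P\le\frac4{27}.
\]
Let $U$ be as in Theorem \ref{main}. The function $W=U+v$ solves \eqref{YM} exactly when $v$ solves \eqref{AWE} with
\[
V=P(3U^2-1),\qquad b=3PU,\qquad c=P .
\]
Since $|U|\le1$, hypotheses \eqref{H1} and \eqref{H2} follow from the identities
\[
2G=Ps^2\big(U^2-1+\tfrac12(2U+s)^2\big),\qquad
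sg-2G=P\big(Us^3+\tfrac12s^4\big).
\]

\subsection{Study of the linearized operator}
Let $\cA=-\partial_x^2+V$ and $f=P^{-1/2}=rN^{-1/2}$. Two differentiations give
\begin{equation}\label{f}
f'=\Big(1-\frac3{2r}\Big)N^{-1/2},\qquad f''=\frac{4r-3}{4r^3}\,N^{-1/2}>0 .
\end{equation}

\begin{proposition}\label{neg}
There is $\phi\in C_0^\infty(\R)$ with $Q(\phi)<0$.
\end{proposition}

\begin{proof}
We first find a bounded smooth function $u\not\equiv0$ and a function $q>0$ such that
\begin{equation}\label{Au}
\cA u=-qu .
\end{equation}
If $U\equiv0$, take $u=1$ and $q=P$. Otherwise $U$ is not constant, and we take $u=fU'$. Differentiating the stationary equation $f^2U''=U^3-U$ and dividing by $f$, we get
\[
fU'''+2f'U''=Vu .
\]
The left-hand side is $u''-f''U'$. So \eqref{Au} holds with $q=f''/f$, which is positive by \eqref{f}.

To bound $u$, note that $|U''|\le P=N'$, and that $N$ increases from $0$ to $1$. Thus $U'$ has limits at $\pm\infty$, and they vanish because $U$ is bounded. Integrating from either end gives
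\begin{equation}\label{Ux}
|U'|\le\min(N,1-N)\le2N(1-N)=2N/r ,
\end{equation}
so that $|u|\le2\sqrt N\le2$.

Now fix $\chi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$, and let $\chi_R(x)=\chi(x/R)$. By an integration by parts and \eqref{Au},
\[
Q(\chi_Ru)=\int(\chi_R')^2u^2+\int\chi_R^2\,u\,\cA u
\le\frac{4\|\chi'\|^2}R-\int_{-R}^Rqu^2\,dx .
\]
This is negative for large $R$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Normalize the function of Proposition \ref{neg} by $\|\phi\|=1$, and choose $0<\lambda\le1$ with $\lambda^2<-Q(\phi)$. The function $U$ is bounded, and $U',U''\in L^2$ by \eqref{Ux} and $|U''|\le P$. Hence $\chi_RU\to U$ in the norms of $\cH^1$ and $\cH^2$, and the solution $W^\delta$ is well defined. By \eqref{reg},
\[
v(t)=W^\delta(t)-U=\delta\phi+\int_0^t\dot W^\delta(s)\,ds
\]
has the regularity required in Theorem \ref{abs}. Since $\dot v=\dot W^\delta$, that theorem gives the first claim with $\epsilon_0=\lambda^3/8$. The second follows because $\|(v,\dot v)\|_{\cE}\ge\|\dot v\|$, and because this norm equals $\delta\|(\phi,\lambda\phi)\|_{\cE}$ at $t=0$. \qed

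\subsection{Proof of Corollary \ref{cor}}
For $W=W^\delta$, the quantity \eqref{EF} is $O(\delta^2)$ at $t=0$. At $t=T_\delta$ it is at least $\|\dot W^\delta(T_\delta)\|^2\ge\epsilon_0^2$. \qed

\appendix
\section{Proof of Theorem \ref{thstat}}
This is a condensed form of the shooting argument in \cite[Appendix A]{HH}, which is adapted from Smoller, Wasserman and Yau \cite{SWY}. We keep $2m=1$ and the variable $x$.

\subsection{The shooting family}
Let $\gamma(w)=w(1-w^2)$ for $|w|\le1$, and $\gamma(w)=0$ otherwise. This function is bounded and Lipschitz, and $P$ decays exponentially at $-\infty$. So for $0\le a\le1$, Picard iteration gives a unique solution on $\R$ of
\[
U_a(x)=a-\int_{-\infty}^x(x-s)P(s)\gamma(U_a(s))\,ds .
\]
It satisfies $U_a''+P\gamma(U_a)=0$. Both $U_a$ and $U_a'$ depend continuously on $a$, uniformly on each half-line $(-\infty,X]$. Note that $U_0\equiv0$ and $U_1\equiv1$.

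For $0<a\le1$, let $Z(a)\le\infty$ be the number of zeros of $U_a$. By uniqueness for the differential equation, these zeros are simple. For the same reason, if $a<1$ and $U_a$ reaches $\pm1$, it does so with nonzero slope. From then on it is affine and stays outside $[-1,1]$, and we say that $U_a$ \emph{escapes}. If $U_a$ does not escape, it is a smooth stationary solution of \eqref{YM} with $|U_a|\le1$.

\subsection{Counting zeros}

\begin{lemma}\label{A1}
The sets $\{Z\le n\}$ are closed in $(0,1]$. If $U_a$ escapes, then $Z$ is constant near $a$. Moreover $Z(a)\to\infty$ as $a\to0$.
\end{lemma}

\begin{proof}
Simple zeros persist under small changes of $a$, which gives the first claim. If $U_a$ escapes, pick $X$ with $|U_a(X)|>1$. Nearby solutions have also escaped before $X$, and they have the same number of zeros in $(-\infty,X]$. This gives the second claim.

Since $x^2P\to1$ at $+\infty$, there is $X_0>0$ with $\frac34P\ge\frac1{2x^2}$ for $x\ge X_0$. Given $X>X_0$, we have $|U_a|\le\frac12$ on $[X_0,X]$ for small $a$, and so $P(1-U_a^2)\ge\frac1{2x^2}$ there. The last claim follows by Sturm comparison with the oscillating solution $\sqrt x\sin(\frac12\log x)$ of $z''+\frac1{2x^2}z=0$.
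\end{proof}

\begin{lemma}\label{A2}
Suppose that $U_a$ does not escape and that $Z(a)=n<\infty$. Then $U_a(+\infty)=(-1)^n$, and $Z\le n+1$ near $a$.
\end{lemma}

\begin{proof}
For large $x$ the function $(-1)^nU_a$ is positive and concave, hence nondecreasing, and it has a limit $l\in(0,1]$. If $l<1$, its derivative $\int_x^\infty P\gamma(|U_a|)$ is asymptotic to $\gamma(l)/x$, which is not integrable. So $l=1$.

Using \eqref{f}, fix $X$ beyond all zeros of $U_a$ such that $|U_a(X)|>\frac34$ and $f'\ge\frac12$ on $[X,\infty)$. For $\tilde a$ near $a$, the function $U=U_{\tilde a}$ has exactly $n$ zeros in $(-\infty,X]$, and $|U(X)|>\frac34$. Suppose that it has two more zeros $x_1<x_2$ in $(X,\infty)$. Then $|U|<1$ on $[X,x_2]$, and on this interval
\[
h=(fU')^2-\tfrac12(1-U^2)^2\qquad\text{satisfies}\qquad h'=2ff'(U')^2\ge f(U')^2 .
\]
Thus $h\ge h(X)>-\frac18$. Wherever $|U|\le\frac12$, we get $(fU')^2\ge\frac9{32}-\frac18>\frac19$, and so $h'\ge\frac13|U'|$. Between $X$ and $x_1$ the function $|U|$ passes from $\frac12$ to $0$. Hence $h>-\frac18+\frac16>0$ on $[x_1,x_2]$. But then $U'$ has no zero in $[x_1,x_2]$, contrary to Rolle's theorem.
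\end{proof}

\subsection{End of the proof}
By Lemma \ref{A1} and $Z(1)=0$, the number
\[
\alpha_n=\min\{a\in(0,1]:Z(a)\le n\}
\]
exists, and $Z\ge n+1$ on $(0,\alpha_n)$. So $Z$ is not constant near $\alpha_n$, and $U_{\alpha_n}$ does not escape. Lemma \ref{A2} now gives $n+1\le Z(\alpha_n)+1$. Therefore $Z(\alpha_n)=n$ and $U_{\alpha_n}(+\infty)=(-1)^n$. In particular $\alpha_{n+1}<\alpha_n$.

For $n\ge2$ put $a_n=\alpha_n$ and $W_n=U_{\alpha_n}$. For $n=1$ take the known explicit solution (see \cite{BRZ})
\[
W_1=\frac{c_0-r}{r+3(c_0-1)},\qquad c_0=\frac{3+\sqrt3}2 .
\]
It equals $U_{a_1}$ with $a_1=\frac{1+\sqrt3}{5+3\sqrt3}$. It has one zero, so $a_1\ge\alpha_1>a_2$. \qed

\begin{thebibliography}{99}

\bibitem{BK} P. Bizo\'n, M. Kahl, \emph{A Yang-Mills field on the extremal Reissner-Nordstr\"om black hole}, arXiv:1603.04795.

\bibitem{BRZ} P. Bizo\'n, A. Rostworowski, A. Zengino\u glu, \emph{Saddle-point dynamics of a Yang-Mills field on the exterior Schwarzschild spacetime}, Class. Quantum Grav. 27 (2010), 175003.

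\bibitem{GH} S. Ghanem, D. H\"afner, \emph{The decay of the $SU(2)$ Yang-Mills fields on the Schwarzschild black hole for spherically symmetric small energy initial data}, arXiv:1604.04477.

\bibitem{HH} D. H\"afner, C. Huneau, \emph{Instability of infinitely-many stationary solutions of the $SU(2)$ Yang-Mills fields on the exterior of the Schwarzschild black hole}, Adv. Differential Equations 24 (2019), 435--464. Numbering follows arXiv:1612.06596.

\bibitem{KS} P. Karageorgis, W. A. Strauss, \emph{Instability of steady states for nonlinear wave and heat equations}, arXiv:math/0611559.

\bibitem{KP} R. J. Knops, L. E. Payne, \emph{Growth estimates for solutions of evolutionary equations in Hilbert space with applications in elastodynamics}, Arch. Rational Mech. Anal. 41 (1971), 363--398.

\bibitem{LMP} G. Laval, C. Mercier, R. Pellat, \emph{Necessity of the energy principles for magnetostatic stability}, Nuclear Fusion 5 (1965), 156--158.

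\bibitem{L} H. A. Levine, \emph{Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$}, Trans. Amer. Math. Soc. 192 (1974), 1--21.

\bibitem{LW} Z. Lin, X. Wu, \emph{On the nonlinear instability of nonrotating stars}, arXiv:2608.08335.

\bibitem{SWY} J. A. Smoller, A. G. Wasserman, S.-T. Yau, \emph{Existence of black hole solutions for the Einstein-Yang/Mills equations}, Comm. Math. Phys. 154 (1993), 377--401.

\bibitem{Y} E. Yanagida, \emph{Stability of stationary distributions in a space-dependent population growth process}, J. Math. Biol. 15 (1982), 37--50.

\end{thebibliography}

\end{document}
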